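\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,scalerel,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand*{\PL}{\mathrm{PL}}
\newcommand*{\bor}{\ovee}
\DeclareMathOperator*{\bigbor}{\scalerel*{\ovee}{\sum}}
\newcommand*{\sor}{\mathbin{\dot{\vee}}}
\newcommand*{\sneg}{{\sim}}
\newcommand*{\hook}{\hookrightarrow}
\newcommand*{\equi}{\leftrightarrow}
\newcommand*{\nempty}{\textnormal{\textsc{ne}}}
\newcommand*{\E}{\mathsf{E}}
\newcommand*{\con}{\mathsf{con}}
\newcommand*{\ncon}{\mathsf{ncon}}
\newcommand*{\dep}[1]{{=}(#1)}
\newcommand*{\anon}{\mathrel{\Upsilon}}
\newcommand*{\pin}[2]{\langle #1,#2\rangle\,}
\newcommand*{\calO}{\mathcal{O}}
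\newcommand*{\calU}{\mathcal{U}}
\newcommand*{\va}{\vec\alpha}
\newcommand*{\vb}{\vec\beta}
\newcommand*{\vg}{\vec\gamma}
\newcommand*{\vd}{\vec\delta}
\newcommand*{\vr}{\vec\rho}
\newcommand*{\vs}{\vec\sigma}

\title{On the succinctness of atoms of dependency:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The atoms of dependence, independence, inclusion, exclusion and anonymity are
definable in propositional team logic. Lück and Vilander proved that each of
them, like the parity of a team, needs exponential length in the existential
fragment but only polynomial length with unrestricted negation. We give a short
proof of this theorem with the same or better bounds. One induction on formulas
yields all the lower bounds, for lax and strict splitting together. The upper
bounds for the atoms follow by rewriting each of them in terms of dependence.
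\end{abstract}

\section{Introduction}

In \emph{team semantics}, which goes back to Hodges~\cite{Hod97} and underlies
the dependence logic of Väänänen~\cite{Vaa07}, a formula speaks about a set of
assignments. It can therefore state that variables determine each other, are
independent, or take the same values. Such statements are called \emph{atoms of
dependency}. Propositional team logic can define all of them. This remains true
in its \emph{existential fragment}, where the contradictory negation $\sneg$
occurs only in literals~\cite{YV17}. Lück and Vilander~\cite{LV19} determined
when the definitions can be short. Their classification is shown in
Table~\ref{tab:results}.

Two methods have been used for lower bounds of this kind. Hella et
al.~\cite{HLSV14} introduced the \emph{upper dimension}, which counts maximal
teams, and applied it to the dependence atom in a downward closed modal logic.
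Dimension has since been developed into a general theory~\cite{HLV24,HHV25}.
Hella and Stumpf~\cite{HS15} treated the inclusion atom in a union closed modal
logic. They used a semantic game to count the elements that cannot be deleted
from a team. A related argument with small witnessing subteams appears in the
work of Galliani~\cite{Gal15} on bounded dependencies.

The existential fragment is neither downward closed nor union closed, and it
contains the strict disjunction $\sor$ besides the lax one $\lor$. Lück and
Vilander reach their lower bounds for it in three steps. A formula size game
with a density invariant handles inclusion, independence, anonymity and parity.
An extension of upper dimension to intervals of teams handles dependence and
exclusion under lax splitting. Finally, a theorem on local formulas, proved by
a normal form and an enlargement of the domain, transfers these two bounds to
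strict splitting.

\begin{table}[t]\centering
\begin{tabular}{lccc}
\toprule
Property & Its negation & The property & The property\\
 & over $\land,\bor,*$ & over $\land,\bor,*$ & over $\land,\sneg,*$\\
\midrule
Dependence, exclusion & poly & exp & poly\\
Inclusion, independence, anonymity & poly ($\lor$) & exp & poly\\
Parity & exp & exp & poly ($\sor$)\\
\bottomrule
\end{tabular}
\caption{The classification of~\cite{LV19}. The symbol $*$ stands for $\lor$,
$\sor$ or both, except where an entry names the disjunction it requires. An
entry ``exp'' asserts both an upper and a lower bound.}\label{tab:results}
\end{table}

\subsubsection*{Contribution.}

We prove the whole of Table~\ref{tab:results} from the definitions, which are
given in Section~\ref{sec:prelim}.

In Section~\ref{sec:lower}, a single lemma replaces the three steps above. As
in~\cite{LV19}, we cover the models of a formula by intervals with few upper
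ends. The additional observation is that the lower ends can be kept small and
chosen inside the parts of a given split. Their size gives the bounds for which
the game was used, and their position makes the strict disjunction the same case
of the induction as the lax one. The teams to which we apply the lemma are those
of~\cite{HLSV14,HS15,LV19}.

In Section~\ref{sec:upper} we keep an idea of~\cite{LV19}: a formula singles out
one assignment, the \emph{pivot}, which is then compared with the others. We
observe that this comparison is a dependence atom. Each atom then reduces to
dependence by one equivalence, which serves both logics and has a proof of a few
lines. Independence needs only one pivot instead of two, which saves a linear
factor. For parity, a modification of the recursion in~\cite{LV19} removes the
case analysis and lowers the length from quadratic to linear. We also treat
negated anonymity with several right-hand arguments in the existential fragment,
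where~\cite{LV19} gives a formula for one argument.

\section{Preliminaries}\label{sec:prelim}

\begin{defi}[Teams and splits]
Let $\Phi$ be a finite set of propositions, the \emph{domain}. A
\emph{$\Phi$-team} is a set of assignments $s\colon\Phi\to\{0,1\}$. A
\emph{split} of a team $T$ is a pair $(T_1,T_2)$ with $T_1\cup T_2=T$. It is
\emph{strict} if its parts are disjoint.
\end{defi}

\begin{defi}[Formulas]
The \emph{positive literals} are $\top,\bot,p,\neg p$ for $p\in\Phi$. A
\emph{negative literal} has the form $\sneg l$ with $l$ positive. The formulas
of $\PL(\Sigma)$ are built from literals by the connectives in $\Sigma$. A team
satisfies a positive literal if each of its members does so classically, and
\begin{alignat*}{2}
&T\vDash\sneg\phi &&\iff T\nvDash\phi,\\
&T\vDash\phi_1\land\phi_2 &&\iff T\vDash\phi_1\text{ and }T\vDash\phi_2,\\
&T\vDash\phi_1\bor\phi_2 &&\iff T\vDash\phi_1\text{ or }T\vDash\phi_2,\\
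&T\vDash\phi_1\lor\phi_2 &&\iff T_1\vDash\phi_1\text{ and }T_2\vDash\phi_2
   \text{ for some split $(T_1,T_2)$ of $T$},\\
&T\vDash\phi_1\sor\phi_2 &&\iff T_1\vDash\phi_1\text{ and }T_2\vDash\phi_2
   \text{ for some strict split $(T_1,T_2)$ of $T$}.
\end{alignat*}
We call $\PL(\land,\bor,\lor,\sor)$ the \emph{existential fragment}. The
\emph{length} $|\phi|$ is the number of symbols in $\phi$, where a proposition is
one symbol. The \emph{width} is the number of occurrences of literals, so it is
at most the length. We write $\phi\equiv\psi$ if the two formulas agree on all
teams over all domains that contain their propositions.
\end{defi}

Formulas built from positive literals by $\land$ and $\lor$ are \emph{purely
propositional} and are denoted by $\alpha,\beta,\gamma,\delta,\mu$. We write
$s(\alpha)$ for the classical truth value and put
$T_\alpha:=\{s\in T\mid s(\alpha)=1\}$. By induction, $T\vDash\alpha$ if and only
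if $T_\alpha=T$. The formula $\neg\alpha$ is obtained by De Morgan's laws, and
$\alpha\equi\beta$ abbreviates $(\alpha\land\beta)\lor(\neg\alpha\land\neg\beta)$.
For tuples, $\va\equi\vb$ is the conjunction of the $\alpha_i\equi\beta_i$, and
$|\va|$ is the sum of the $|\alpha_i|$. Further, $s(\va)$ is the vector of truth
values, and $T(\va):=\{s(\va)\mid s\in T\}$. The \emph{$\va$-classes} of $T$ are
the sets $\{s\in T\mid s(\va)=a\}$ for $a\in T(\va)$.

\begin{defi}[Atoms]
Let $\va,\vb,\vg$ be tuples of $n,m,k$ purely propositional formulas, with $n=m$
for exclusion and inclusion. A team $T$ satisfies
\begin{description}
\item[Dependence] $\dep{\va;\vb}$ if $\vb$ is constant on every $\va$-class of $T$;
\item[Exclusion] $\va\mid\vb$ if $T(\va)\cap T(\vb)=\emptyset$;
\item[Inclusion] $\va\subseteq\vb$ if $T(\va)\subseteq T(\vb)$;
\item[Independence] $\va\perp_{\vg}\vb$ if for all $s,s'\in T$ with
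 $s(\vg)=s'(\vg)$ some $t\in T$ has $t(\vg\va)=s(\vg\va)$ and $t(\vb)=s'(\vb)$
 (we omit $\vg$ if it is empty);
\item[Anonymity] $\va\anon\vb$ if $\vb$ is constant on no $\va$-class of $T$.
\end{description}
\end{defi}

Replacing an empty tuple by $\top$ changes no atom, so we assume $n,m\ge1$ in all
bounds. We use the following standard abbreviations (for $\hook$,
see~\cite{Gal15}), reading an empty conjunction as $\top$:
\begin{align*}
\nempty&:=\sneg\bot &&\text{($T\neq\emptyset$)},\\
\E\alpha&:=\top\lor(\nempty\land\alpha) &&\text{($T_\alpha\neq\emptyset$)},\\
\alpha\hook\phi&:=\neg\alpha\lor(\alpha\land\phi) &&\text{($T_\alpha\vDash\phi$)},\\
\con(\va)&:=\textstyle\bigwedge_i(\alpha_i\bor\neg\alpha_i)
   &&\text{($\va$ is constant on $T$)},\\
\ncon(\va)&:=\textstyle\bigbor_i(\E\alpha_i\land\E\neg\alpha_i)
   &&\text{($\va$ is not constant on $T$)}.
\end{align*}

Call an occurrence of $\lor$ \emph{tame} if one of its arguments is downward
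closed, that is, preserved under taking subteams. A tame $\lor$ can be replaced
by $\sor$, because the overlap of a split can be deleted from the downward closed
side. Every $\lor$ with a purely propositional argument is tame, in particular
those introduced by the abbreviations above.

For completeness we include the known exponential translations
(cf.~\cite{LV19}). When the domain is $\{p_1,\dots,p_n\}$, an \emph{$i$-team} is
a team on which $p_{i+1},\dots,p_n$ are constant. Every team is an $n$-team, and
a $0$-team has at most one member. The \emph{halves} $T_{p_i}$ and $T_{\neg p_i}$
of an $i$-team $T$ are $(i-1)$-teams.

\begin{prop}\label{prop:exp}
The five atoms and both parities have definitions of exponential length in
$\PL(\land,\bor,\lor)$ and in $\PL(\land,\bor,\sor)$.
\end{prop}
\begin{proof}
Let $a,b,c$ range over tuples of the constants $\top,\bot$. The definitions of
the atoms say that
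\begin{align*}
\dep{\va;\vb}&\equiv\textstyle\bigwedge_a\big((\va\equi a)\hook\con(\vb)\big),\\
\va\mid\vb&\equiv\textstyle\bigwedge_a\big(\neg(\va\equi a)\bor\neg(\vb\equi a)\big),\\
\va\subseteq\vb&\equiv\textstyle\bigwedge_a\big(\neg(\va\equi a)\bor\E(\vb\equi a)\big),\\
\va\perp_{\vg}\vb&\equiv\textstyle\bigwedge_{a,b,c}\big(\neg(\va\vg\equi ac)\bor
   \neg(\vb\vg\equi bc)\bor\E(\va\vb\vg\equi abc)\big),\\
\va\anon\vb&\equiv\textstyle\bigwedge_a\big((\va\equi a)\hook(\bot\bor\ncon(\vb))\big).
\end{align*}
Put $\pi_0^0:=\bot$, $\pi_0^1:=\nempty$ and
$\pi_i^e:=\bigbor_{d\in\{0,1\}}\big((p_i\hook\pi_{i-1}^d)\land
(\neg p_i\hook\pi_{i-1}^{e\oplus d})\big)$. Adding the sizes of the halves shows
inductively that $\pi_i^e$ expresses $|T|\equiv e\pmod 2$ on $i$-teams. Its length
is $\calO(4^i)$. Every $\lor$ in these formulas is tame.
\end{proof}

\section{Exponential lower bounds in the existential fragment}\label{sec:lower}

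The following theorem contains all the lower bounds of~\cite[Section~3]{LV19}.
In it, a formula \emph{defines} an atom if the two agree on all $\Phi$-teams for
one domain $\Phi$ that contains their propositions. We write $[x]_m$ for the
remainder of $x$ modulo $m$.

\begin{thm}\label{thm:lower}
Let $\vec p=(p_1,\dots,p_n)$ and $\vec q=(q_1,\dots,q_m)$ with $n,m\ge1$. A formula
of the existential fragment has width, and hence length, at least
\begin{enumerate}
\item $k$, if it defines $|T|=k$ on $\{p_1,\dots,p_n\}$-teams, where $k\le2^n$;
\item $2^n-[2^n-k]_m$, if it defines $|T|\equiv k\pmod m$ on these teams, where
 $2\le m\le2^n$;\footnote{The modulus $m=1$ has to be excluded, since the
 property is then defined by $\top$.}
\item $2^n$, if it defines $\vec p\subseteq\vec q$, where $m=n$;
\item $2^{n+m}$, if it defines $\vec p\perp\vec q$;
\item $2^{n+1}$, if it defines $\vec p\anon q_1$;
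\item $2^n$, if it defines $\dep{\vec p;q_1}$;
\item $2^n$, if it defines $\vec p\mid\vec q$, where $m=n$.
\end{enumerate}
In particular, even parity needs length $2^n$ and odd parity needs length $2^n-1$.
\end{thm}

\subsection{Intervals of teams}

Fix a team $\Omega$. In this section, a \emph{model} of $\phi$ is a subteam of
$\Omega$ that satisfies $\phi$. The \emph{interval} $[S,U]$ is the set of teams
$X$ with $S\subseteq X\subseteq U$.

\begin{lem}\label{lem:interval}
Let $\phi$ be a formula of width $w$ in the existential fragment. There is a
family $\calU$ of at most $2^{w-1}$ subteams of $\Omega$ such that every model $T$
of $\phi$ lies in an interval $[S,U]$ of models of $\phi$ with $|S|\le w$ and
$U\in\calU$.
\end{lem}
\begin{proof}
We use induction on $\phi$. For a positive literal $l$, take
$\calU=\{\Omega_l\}$ and $S=\emptyset$. For a negative literal $\sneg l$, take
$\calU=\{\Omega\}$ and $S=\{s\}$, where $s\in T$ falsifies $l$.

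Let $\phi=\phi_1\circ\phi_2$, where $\phi_i$ has width $w_i$ and family $\calU_i$.
\begin{itemize}
\item For $\bor$, take $\calU=\calU_1\cup\calU_2$. The team $T$ is a model of some
$\phi_i$, and we keep the interval given for $\phi_i$.

\item For $\land$, take $\calU=\{U_1\cap U_2\mid U_i\in\calU_i\}$. Intersect the
two intervals $[S_i,U_i]$ given for $T$. The result is
$[S_1\cup S_2,\,U_1\cap U_2]$.

\item For $\lor$ and $\sor$, take $\calU=\{U_1\cup U_2\mid U_i\in\calU_i\}$. Let
the split $(T_1,T_2)$ witness $T\vDash\phi$, and let $[S_i,U_i]$ be the interval
given for the model $T_i$ of $\phi_i$. Then $T\in[S_1\cup S_2,\,U_1\cup U_2]$.
Split any $X$ in this interval as follows. Put $S_i$ into $X_i$, and put each
$s\in X\setminus(S_1\cup S_2)$ into exactly one $X_i$, chosen so that $s\in U_i$.
Then $X_i\in[S_i,U_i]$, so $X_i\vDash\phi_i$. Moreover
$X_1\cap X_2=S_1\cap S_2\subseteq T_1\cap T_2$, so this split is strict whenever
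$(T_1,T_2)$ is. Hence $X\vDash\phi$.
\end{itemize}
In each case $|S|\le w_1+w_2=w$. Both the sum and the product of $2^{w_1-1}$ and
$2^{w_2-1}$ are at most $2^{w-1}$, which bounds $|\calU|$.
\end{proof}

\subsection{Lower bounds via intervals}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $w$ be the width of the formula. In items 1 and 2, let $\Omega$ be the team of
all assignments. For an atom, let $\Omega$ consist of the assignments that are $0$
on all propositions outside the atom. We identify these with the pairs $(a,b)$ of
values of its two sides.

Call a model $T$ \emph{fragile} if no $T\setminus\{s\}$ with $s\in T$ is a model.
For a fragile $T$, Lemma~\ref{lem:interval} forces $S=T$, so $w\ge|T|$. This gives
the first five bounds.
\begin{enumerate}
\item Any team of size $k$ is fragile.
\item Any team of size $2^n-[2^n-k]_m$ is fragile.
\item Read vectors as numbers modulo $2^n$. The model
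$\{(a,a+1)\mid 0\le a<2^n\}$ is fragile: once $(a,a+1)$ is deleted, $a+1$ is still
a value of $\vec p$ but not of $\vec q$.
\item The model $\Omega$ is fragile: once $(a,b)$ is deleted, $a$ and $b$ still
occur, but not together.
\item The model $\Omega$ is fragile: once $(a,b)$ is deleted, $(a,1-b)$ is alone
in its $\vec p$-class.
\end{enumerate}
For a model $T$ that is maximal under inclusion, the lemma forces $U=T$. So there
are at most $2^{w-1}$ maximal models. For the last two bounds it suffices to find
$2^{2^n-1}$ of them.
\begin{enumerate}\setcounter{enumi}{5}
\item The graphs of the $2^{2^n}$ functions $\{0,1\}^n\to\{0,1\}$ are maximal
models.
\item Let $(A,B)$ partition $\{0,1\}^n$ into nonempty sets. Then $A\times B$ is a
model. A pair $(a,b)$ outside it has $a\in B$ or $b\in A$, so adding it violates
exclusion. This gives $2^{2^n}-2\ge2^{2^n-1}$ maximal models.\qedhere
\end{enumerate}
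\end{proof}

\section{Polynomial upper bounds for atoms and parity}\label{sec:upper}

\subsection{Upper bounds via the dependence atom}

Each bound below is at most the corresponding one in~\cite[Section~4.1]{LV19}.
Here $N$ denotes the total length of the arguments of the atom.

\begin{thm}\label{thm:upper}
The atoms and their negations are equivalent to logspace-computable formulas of
the following lengths.
\begin{center}\upshape
\begin{tabular}{lll}
\toprule
Atom & Its negation, & The atom, in each of\\
     & in $\PL(\land,\bor,\lor)$ & $\PL(\land,\sneg,\lor)$ and $\PL(\land,\sneg,\sor)$\\
\midrule
$\dep{\va;\vb}$ & $\calO(N)$ & $\calO(N)$\\
$\va\mid\vb$ & $\calO(nN)$ & $\calO(nN)$\\
$\va\subseteq\vb$ & $\calO(nN)$ & $\calO(nN)$\\
$\va\perp_{\vg}\vb$ & $\calO((n+m+k)N)$ & $\calO(nN)$\\
$\va\anon\beta$ & $\calO(n|\beta|+|\va|)$ & $\calO(N)$\\
$\va\anon\vb$ & (see Proposition~\ref{prop:anon}) & $\calO(m|\va|+|\vb|)$\\
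\bottomrule
\end{tabular}
\end{center}
For negated dependence and exclusion, the bounds also hold in
$\PL(\land,\bor,\sor)$.
\end{thm}

\subsubsection*{Dependence atom.}

Dependence fails exactly if on some subteam $\va$ is constant and $\vb$ is not.
This is the known translation (cf.~\cite{HKVV18})
\begin{equation}\label{eq:dep}
\sneg\dep{\va;\vb}\;\equiv\;\top\lor\big(\con(\va)\land\ncon(\vb)\big).
\end{equation}
With a single formula $\mu$ on the right, the atom compares two parts of the team:
\begin{equation}\label{eq:disjoint}
T\vDash\dep{\vd;\mu}\iff T_\mu(\vd)\cap T_{\neg\mu}(\vd)=\emptyset.
\end{equation}
To choose a pivot from $T_\mu$ while keeping all of $T_{\neg\mu}$, we define
\[
\pin{\mu}{\vd}\phi\;:=\;\mu\lor\big(\E\mu\land(\mu\hook\con(\vd))\land\phi\big).
\]
The left disjunct can discard any part of $T_\mu$ and nothing else. So $T$
satisfies this formula if and only if $P\cup T_{\neg\mu}\vDash\phi$ for some
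$P\subseteq T_\mu$ with $|P(\vd)|=1$. In particular,
\begin{equation}\label{eq:notsub}
T\vDash\pin{\mu}{\vd}\dep{\vd;\mu}\iff T_\mu(\vd)\not\subseteq T_{\neg\mu}(\vd).
\end{equation}
Once a pivot is chosen, dependence has a short existential definition. The next
lemma is a version of the comparison formula $\theta^{\neq}$ of~\cite{LV19}. It is
the only place where we need lax splitting.

\begin{lem}\label{lem:pivot}
Let $\vd=(\delta_1,\dots,\delta_r)$. On teams $T$ with $|T_\mu(\vd)|=1$, the atom
$\dep{\vd;\mu}$ agrees with
\[
\theta(\vd;\mu):=\mu\lor\bigvee_{i=1}^r\big(\E\mu\land\con(\delta_i\equi\mu)\big),
\]
which has length $\calO((r+1)|\mu|+|\vd|)$ and is read as $\mu$ if $r=0$.
\end{lem}
\begin{proof}
Let $T_\mu(\vd)=\{c\}$. The formula $\delta_i\equi\mu$ has value $c_i$ on $T_\mu$
and value $1-t(\delta_i)$ at $t\in T_{\neg\mu}$. So the greatest subteam that
satisfies the disjunct with index $i$ is
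$T_\mu\cup\{t\in T_{\neg\mu}\mid t(\delta_i)\ne c_i\}$. These subteams together
with $T_\mu$ cover $T$ if and only if $c\notin T_{\neg\mu}(\vd)$.
\end{proof}

\subsubsection*{Exclusion and inclusion atoms.}

Let $M$ consist of the $2n$ formulas $\alpha_i\land\neg\beta_i$ and
$\neg\alpha_i\land\beta_i$. For $\mu\in M$, let $\vd_\mu$ be the tuple with entries
$(\mu\land\alpha_j)\lor(\neg\mu\land\beta_j)$ for $1\le j\le n$. It agrees with
$\va$ on $T_\mu$ and with $\vb$ on $T_{\neg\mu}$.

\begin{lem}\label{lem:incl}
The following equivalences hold:
\begin{align*}
\sneg(\va\mid\vb)&\;\equiv\;\E(\va\equi\vb)\bor\bigbor_{\mu\in M}\sneg\dep{\vd_\mu;\mu},\\
\sneg(\va\subseteq\vb)&\;\equiv\;\bigbor_{\mu\in M}\pin{\mu}{\vd_\mu}\dep{\vd_\mu;\mu}.
\end{align*}
\end{lem}
\begin{proof}
By the choice of $M$, (i) every $s$ with $s(\va)\ne s(\vb)$ satisfies some
$\mu\in M$, and (ii) if $s$ and $t$ satisfy the same $\mu\in M$, then
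$s(\va)\neq t(\vb)$.

By~\eqref{eq:disjoint}, each disjunct in the first line yields $s,t\in T$ with
$s(\va)=t(\vb)$. Conversely, take such $s,t$. If $s(\va)=s(\vb)$, the first disjunct
holds. Otherwise $s\in T_\mu$ for some $\mu\in M$ by (i). Then $t\in T_{\neg\mu}$
by (ii), and the disjunct for $\mu$ holds.

By~\eqref{eq:notsub}, the right side of the second line says that
$s(\va)\notin T_{\neg\mu}(\vb)$ for some $\mu\in M$ and $s\in T_\mu$. By (ii), this
condition on $s$ amounts to $s(\va)\notin T(\vb)$. By (i), every $s\in T$ with
$s(\va)\notin T(\vb)$ lies in some $T_\mu$.
\end{proof}

\subsubsection*{Independence atom.}

A failure of independence can be located at a single coordinate of $\va$, as in
the chain rule for conditional independence in probability. Put
$\vr_i:=\vg\,\alpha_1\cdots\alpha_{i-1}$.

\begin{lem}\label{lem:ind}
The following equivalence holds:
\[
\sneg(\va\perp_{\vg}\vb)\;\equiv\;\bigbor_{i=1}^n\;\bigbor_{\mu\in\{\alpha_i,\neg\alpha_i\}}
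\pin{\mu}{\vr_i\vb}\big(\sneg\dep{\vr_i;\mu}\land\dep{\vr_i\vb;\mu}\big).
\]
\end{lem}
\begin{proof}
By~\eqref{eq:disjoint}, the disjunct for $i$ and $\mu$ says that some $u\in T_\mu$
agrees on $\vr_i$ with some $s\in T_{\neg\mu}$, but agrees on $\vr_i\vb$ with no
$t\in T_{\neg\mu}$. In that case $s$ and $u$ violate independence. Indeed, they
agree on $\vg$, and any $t\in T$ with $t(\vg\va)=s(\vg\va)$ and $t(\vb)=u(\vb)$ would
lie in $T_{\neg\mu}$ and agree with $u$ on $\vr_i\vb$.

Conversely, let $s,s'$ violate independence. Among the $u\in T$ with
$u(\vg\vb)=s'(\vg\vb)$, choose one that agrees with $s$ on the longest prefix of
$\va$. By assumption $u(\va)\neq s(\va)$. Let $\alpha_i$ be the first difference,
and let $\mu\in\{\alpha_i,\neg\alpha_i\}$ be true at $u$. Then $s\in T_{\neg\mu}$
agrees with $u$ on $\vr_i$. A $t\in T_{\neg\mu}$ that agreed with $u$ on $\vr_i\vb$
would agree with $s$ on $\alpha_1\cdots\alpha_i$, contrary to the choice of $u$.
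\end{proof}

\subsubsection*{Anonymity atom.}

The second equivalence below is due to Rönnholm~\cite{Ron18}, and its strict
version to~\cite{LV19}.

\begin{lem}\label{lem:anon}
The following equivalences hold, the second also with $\sor$ in place of $\lor$:
\[
\sneg(\va\anon\beta)\;\equiv\;\bigbor_{\mu\in\{\beta,\neg\beta\}}\pin{\mu}{\va}\dep{\va;\mu},
\qquad\qquad
\va\anon\vb\;\equiv\;\bigvee_{j=1}^m(\va\anon\beta_j).
\]
\end{lem}
\begin{proof}
The atom $\va\anon\beta$ says that $T_\beta(\va)=T_{\neg\beta}(\va)$, so the first
equivalence follows from~\eqref{eq:notsub}. If $T\vDash\va\anon\vb$, assign each
$\va$-class to one $j$ such that $\beta_j$ is not constant on it. This gives a
strict split that satisfies the disjunction. Conversely, if the disjunction holds,
every $\va$-class of $T$ contains an $\va$-class of some part, and $\vb$ is not
constant on the latter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
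Start from~\eqref{eq:dep} and the formulas for the negated atoms in
Lemmas~\ref{lem:incl} to~\ref{lem:anon}.

For the existential fragment, replace each negated dependence atom
by~\eqref{eq:dep}. Every remaining atom $\dep{\vd;\mu}$ is a conjunct directly under
$\langle\mu,\vd\rangle$, so Lemma~\ref{lem:pivot} lets us replace it by
$\theta(\vd;\mu)$. For dependence and exclusion no $\theta$ is needed, and every
$\lor$ is tame.

With unrestricted negation, remove all dependence atoms by~\eqref{eq:dep}, negate
the result, and rewrite $\phi\bor\psi$ as $\sneg(\sneg\phi\land\sneg\psi)$. Again
every $\lor$ is tame. For $\va\anon\vb$, join the $m$ formulas for
$\va\anon\beta_j$ by Lemma~\ref{lem:anon}.

It remains to count. For exclusion and inclusion, the disjunct for $\mu$ has length
$\calO(n|\mu|+N)$. For independence it has length $\calO((n+m+k)|\mu|+N)$ if $\theta$
is used, and $\calO(N)$ otherwise. In all three cases there are $2n$ formulas $\mu$,
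of total length $\calO(N)$. For $\va\anon\beta$ there are two disjuncts, of length
$\calO(n|\beta|+|\va|)$ if $\theta$ is used, and $\calO(N)$ otherwise. Summing gives
the table. Each formula is printed by a fixed number of nested loops that copy
arguments or their De Morgan duals, which takes logarithmic space.
\end{proof}

The next statement goes beyond the theorems of~\cite{LV19}. It shows that the entry
for negated anonymity in Table~\ref{tab:results} holds for all $m$.

\begin{prop}\label{prop:anon}
The formula $\sneg(\va\anon\vb)$ has an equivalent of length $\calO(nN)$ in
$\PL(\land,\bor,\lor)$.
\end{prop}
\begin{proof}
Put $\vs_i:=\alpha_1\cdots\alpha_{i-1}$. We claim that $\sneg(\va\anon\vb)$ is the
Boolean disjunction of $\nempty\land\con(\vb)$ and the formulas
\[
\pin{\mu}{\vs_i}\Big(\sneg\dep{\vs_i;\mu}\land
\big(\con(\vb)\lor(\E\mu\land\dep{\vs_i;\mu})\big)\Big),
\qquad 1\le i\le n,\quad \mu\in\{\alpha_i,\neg\alpha_i\}.
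\]
Clearly $\nempty\land\con(\vb)$ refutes anonymity. Suppose that a displayed formula
holds via $P\subseteq T_\mu$ with $P(\vs_i)=\{c\}$. Then
$F:=\{t\in T_{\neg\mu}\mid t(\vs_i)=c\}$ is a nonempty union of $\va$-classes of $T$.
The right part of the inner split meets $P$, so it avoids $F$. Hence $\vb$ is
constant on $F$, and anonymity fails.

Conversely, let $\vb$ be constant on an $\va$-class $F$. If $F=T$, then
$\nempty\land\con(\vb)$ holds. Otherwise choose $u\in T\setminus F$ that agrees with
$F$ on the longest prefix of $\va$. Let $\alpha_i$ be the first difference, and let
$\mu\in\{\alpha_i,\neg\alpha_i\}$ be true at $u$. By the choice of $u$, we have
$F=\{t\in T_{\neg\mu}\mid t(\vs_i)=u(\vs_i)\}$. So the formula for $i$ and $\mu$ holds
with $P=\{u\}$ and the inner split into $F$ and the rest.

Now apply~\eqref{eq:dep} and Lemma~\ref{lem:pivot}, whose hypothesis is ensured by
the inner conjunct $\E\mu$. The formula for $i$ and $\mu$ gets length
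$\calO(n|\alpha_i|+N)$.
\end{proof}

\subsection{A linear upper bound for parity}

\begin{thm}\label{thm:parity}
Over the domain $\{p_1,\dots,p_n\}$, odd and even cardinality are defined by
$\PL(\land,\sneg,\sor)$-formulas of length $\calO(n)$.
\end{thm}
\begin{proof}
The formula $\mathbf 1:=\nempty\land\sneg(\nempty\sor\nempty)$ defines the singleton
teams. Let $\phi_0:=\nempty$ and
\begin{align*}
\psi_i&:=\big((p_i\hook\mathbf 1)\bor(\neg p_i\hook\mathbf 1)\big)\sor
         \big(\con(p_i)\land\sneg\phi_{i-1}\big),\\
\phi_i&:=\mathbf 1\sor\sneg\psi_i.
\end{align*}
We show by induction that an $i$-team satisfies $\phi_i$ if and only if its size is
odd. This is clear for $i=0$.

Let $i\ge1$. By the induction hypothesis, $\psi_i$ says of an $i$-team that we can
delete an even number of assignments from one half so that some half is left with
exactly one. Such a deletion preserves the parity of both halves, so it requires an
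odd half. Given an odd half, we can delete all but one of its members. Thus
$\sneg\psi_i$ says that both halves are even. Subteams of $i$-teams are $i$-teams,
so $\phi_i$ says that deleting one suitable assignment makes both halves even. This
holds exactly if the size is odd.

Hence $\phi_n$ and $\sneg\phi_n$ define the two parities. Write $\bor$ with $\sneg$
and $\land$, and $\hook$ with $\sor$. Then $\phi_i$ consists of one copy of
$\phi_{i-1}$ and a constant number of further symbols.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:parity}, together with
Propositions~\ref{prop:exp} and~\ref{prop:anon}, establish every entry of
Table~\ref{tab:results}. The two kinds of lower bound come from the two ends of one
interval: a fragile model equals the lower end, and a maximal model equals the upper
end. The upper bounds for the atoms all come from the dependence atom.

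Lax splitting is needed only for Lemma~\ref{lem:pivot}. We do not know whether that
lemma has a polynomial counterpart in $\PL(\land,\bor,\sor)$. If it does, the negations
of all five atoms have short existential definitions with strict splitting alone.

\end{document}
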